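# The classical limit of the transition temperature in two-dimensional anisotropic quantum magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-$S$ Heisenberg ferro- and antiferromagnets on the square lattice with exchange anisotropy. In the easy-axis case we prove that the critical temperature, in units of $J(S+\frac12)^2$, tends to the classical one as $S\to\infty$. This holds for all but at most countably many anisotropies; at the others, every limit point lies between the one-sided limits of the classical curve. For large $S$, the magnetization is exactly zero on the disordered side of the classical boundary, and correlations decay exponentially there. On the ordered side we obtain the limit of the magnetization. In the easy-plane case we prove the upper bound on the transition temperature.

## 1 Introduction

The magnets studied here have the Hamiltonian

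$$\hat H=-J\sum_{\langle xy\rangle}\left[\mu(\hat S^x_x\hat S^x_y+\hat S^y_x\hat S^y_y)+\lambda\hat S^z_x\hat S^z_y\right],\qquad J>0, \tag{1}$$

on the square lattice. Following Cuccoli et al. [1], we set $\tilde S=S+\frac12$ and $t=T/J\tilde S^2$. With $\hat s=\hat S/\tilde S$, all the cases of interest take the form

$$\mathcal H=-\hat H/T=\sum_{\langle xy\rangle}\left[K\hat s^z_x\hat s^z_y+(p+q)\hat s^x_x\hat s^x_y+(p-q)\hat s^y_x\hat s^y_y\right], \tag{2}$$

where $\kappa=(K,p,q)$ has $K>0$ and $p,q\ge0$.

(i) The easy-axis ferromagnet, $0\le\mu<1$ and $\lambda=1$, has $\kappa=(1,\mu,0)/t$.

(ii) The easy-axis antiferromagnet, $-1<\mu<0$ and $\lambda=-1$, has $\kappa=(1,0,|\mu|)/t$, after one sublattice is rotated by $\pi$ about the $y$ axis.

(iii) The easy-plane model, $\mu=1$ and $|\lambda|<1$, has $\kappa=(2,1+\lambda,1-\lambda)/2t$, after a cyclic relabelling that puts the $z$ axis in the easy plane.

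The main result of Ref. [1] is the relation

$$t_c(\nu,S)=j_{\rm eff}\;t_c^{\rm cl}(\nu_{\rm eff}),\qquad \nu=\mu\ \text{or}\ \lambda, \tag{3}$$

where $j_{\rm eff}\to1$ and $\nu_{\rm eff}\to\nu$ as $S\to\infty$. It comes from a self-consistent harmonic approximation whose error is not controlled. Like the recent quantum–classical correspondence of Ref. [2], it is useful for $t_c$ only if small quantum corrections move the transition by a small amount.

To our knowledge this has not been proved. Lieb [3] showed that the free energy converges, but convergence of convex functions does not locate a cusp. Low-temperature order is known for the easy-axis ferromagnet [4] and, at large spin, for the antiferromagnet [5]. Biskup, Chayes and Starr [6] transfer to large spin those classical transitions that can be established by chessboard estimates. They need reflection positivity, which is not available for the quantum ferromagnet, and they do not locate the Ising-type critical point. Recent rigorous work on weak anisotropy [7] concerns classical spins.

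Our aim is to locate the quantum transition. Let $m_S(\kappa)$ be the right derivative at $h=0$ of

$$\lim_\Lambda|\Lambda|^{-1}\ln{\rm Tr}\exp\Big(\mathcal H+h\sum_x\hat s^z_x\Big).$$

Let $m_\infty(\kappa)$ be the same quantity for classical unit vectors. Define

$$\kappa_u=(Ke^u,pe^{-u},qe^{-u}),\qquad u_c(\kappa)=\inf\{u:m_\infty(\kappa_u)>0\}.$$

We shall see that $m_\infty(\kappa_u)$ is nondecreasing in $u$. The classical phase boundary is $u_c=0$, and it meets each curve $u\mapsto\kappa_u$ at most once.

**Theorem.**

**(A)** *If $u_c(\kappa)>0$, there are $S_0,C,c>0$ such that, for $S\ge S_0$, one has $m_S(\kappa)=0$ and $|\langle\hat s^z_x\hat s^z_y\rangle|\le Ce^{-c|x-y|}$ on all large tori. The same constants serve for all multiples of $\kappa$ close to $\kappa$.*

**(B)** *For every $\kappa$,*

$$\lim_{u\uparrow0}m_\infty(\kappa_u)\le\liminf_{S\to\infty}m_S(\kappa)\le\limsup_{S\to\infty}m_S(\kappa)\le m_\infty(\kappa).$$

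*In particular, if $u_c(\kappa)<0$, the quantum model is ordered for all large $S$.*

Section 2 derives finite-size criteria for the classical model. Sections 3 and 4 prove (A) and (B), using two different representations of the quantum model. Section 5 deduces the convergence of $t_c$, and Section 6 states what remains open.

## 2 Method and classical criteria

### 2.1 Bond representation and boundary conditions

Write a classical spin as $(r\cos\theta,r\sin\theta,\sigma a)$, with $a\in[0,1]$, $r=\sqrt{1-a^2}$ and $\sigma=\pm1$. The uniform measure on the sphere is uniform in $a,\sigma,\theta$. An edge $e=xy$ contributes to $\mathcal H$ the term

$$b_e\sigma_x\sigma_y+r_xr_y\left[p\cos(\theta_x-\theta_y)+q\cos(\theta_x+\theta_y)\right],\qquad b_e=Ka_xa_y .$$

Introduce Wolff's bond variables [8] through

$$e^{b\sigma\sigma'}=e^{-b}\sum_{\omega=0,1}\left[1-\omega+\omega(e^{2b}-1)\mathbf 1_{\sigma=\sigma'}\right]. \tag{4}$$

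An edge is *open* if $\omega_e=1$. A *dual path* is a path of faces that crosses only closed edges. We write $\Lambda_n=[-n,n]^2$, and $\partial B$ for the outer boundary of a set $B$.

Given the amplitudes $a$, the signs form an Ising ferromagnet, $\omega$ is its random-cluster representation [9], and the angles form an independent rotator model. Thus $a$ has density $\rho\propto Z_\parallel(a)Z_\perp(a)$, the product of the two partition functions. Let $c_e$ be the mean of $\sigma_x\sigma_y$ given $a$, and $E_e$ the mean of the in-plane term of $e$ given $a$.

We use the Griffiths inequalities and two facts about rotator weights $\exp\sum_\nu J_\nu\cos(\nu\cdot\theta)$ with $J_\nu\ge0$.

- Each $\langle\cos(\nu\cdot\theta)\rangle$ is nonnegative and nondecreasing in the couplings [10].
- It is at least $\langle\cos(\nu\cdot\theta-\psi)\rangle'$, for any $\psi$, where the prime denotes a model with smaller couplings and arbitrary phase shifts [11].

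Let $P^1_B$ be the measure in $B$ with boundary spins $(0,0,1)$, and $P^0_B$ the one with boundary spins $(1,0,0)$. In both, $c_e\ge0$ increases with $a$, and $E_e\ge0$ decreases with $a$. Hence $\rho$ is log-supermodular and $(a,\omega)$ is positively associated. Its law increases stochastically with $K$ and decreases with $p$ and $q$. This monotone structure goes back to Campbell and Chayes [12]; see also Ref. [13].

**Lemma 1.**

(i) *Give the sites of $\partial B$ arbitrary $z$-components and remove their in-plane couplings. Multiply the weight by $\prod_{x\in B}r_x^{k_x}e^{i\nu_x\theta_x}$, with integers $k_x\ge0$ and $\nu_x$. We call this a source boundary condition. If the total weight is nonzero, the law of $(a,\omega)$ is dominated by $P^1_B$.*

(ii) *Give the sites of $\partial B$ arbitrary amplitudes and angles. Sum over their signs, subject to any constraints of the form $\sigma_x=\sigma_y$ or $\sigma_x=1$. The law of $(a,\omega)$ then dominates $P^0_B$. This remains true if some spins are frozen at $(0,0,1)$ and the edges joining them are declared open.*

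*Proof.* (i) First take all boundary signs positive and omit the sources. This measure is positively associated, and it is dominated by $P^1_B$ because $Z_\parallel$ is log-supermodular in all amplitudes, including those on the boundary. Restoring the signs multiplies the weight of $(a,\omega)$ by the indicator that no open path joins opposite boundary signs. Restoring the sources multiplies it by $\langle\cos(\nu\cdot\theta)\rangle_a\prod r_x^{k_x}$. Both factors are decreasing, and (i) follows.

(ii) Compare the amplitude density with that of $P^0_B$. The ratio of the Ising partition functions increases with $a$, by the Griffiths inequalities. The ratio of the rotator partition functions decreases with $r$, by Ref. [11]. The amplitudes are therefore stochastically larger. Given the amplitudes, so are the bonds. If there are frozen spins, make the same comparison with $P^0_B$ conditioned on $a=1$ at those sites, which dominates $P^0_B$. ∎

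In a larger volume, expand the in-plane weights of the edges not contained in $B$ and integrate out the exterior angles. This gives a positive mixture of source boundary conditions. Conditioning instead on the exterior amplitudes, angles and bonds gives case (ii).

Consequently $P^1_B$ decreases and $P^0_B$ increases with $B$. The limiting laws $P^1$ and $P^0$ of $(a,\omega)$ are lattice-symmetric and positively associated, and their bonds have finite energy. The usual arguments for extremal measures [9] show that $P^1$ is mixing and that

$$m_\infty=E^1[a_0;\,0\leftrightarrow\infty]. \tag{5}$$

For (5), note that a positive field is a ferromagnetic coupling to a fixed spin, so Lemma 1(i) applies in its presence. We put $m^0=E^0[a_0;0\leftrightarrow\infty]$.

Given $a$, the edge $e$ is open with probability $\pi_e=\pi(b_e,c_e)$, where $\pi(b,c)=\frac12(1-e^{-2b})(1+c)$. Differentiation shows that

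$$bc+2b-\pi(b,c)\ \text{ increases in } b\ge0 \text{ and } c\in[0,1]. \tag{6}$$

**Lemma 2.** *For fixed $p,q$, one has $P^0=P^1$ for all but countably many $K$.*

*Proof.* The pressure is convex in $K$ and independent of the boundary condition. Where it is differentiable, the edge average of $E^1_B[b_ec_e]-E^0_B[b_ec_e]$ tends to zero.

Couple the amplitudes so that $a^0\le a^1$. Since $c^1_e\ge c^0_e$ and $c^1_e\ge\tanh b^1_e$, this difference is at least $E[(b^1_e-b^0_e)\tanh(b^1_e-b^0_e)]$. The edge average of $E[b^1_e-b^0_e]$ therefore tends to zero. By (6), so does that of $E[\pi^1_e-\pi^0_e]$.

Thus $P^0$ and $P^1$ give the same means to $a_xa_y$ and $\omega_e$. They are stochastically ordered and $a_x>0$ almost surely, so they coincide. ∎

### 2.2 A differential inequality

The next lemma adapts the decision-tree inequality of Refs. [14,15]. The device of revealing amplitudes before bonds comes from work on scalar spins [16].

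**Lemma 3.** *Let $P$ be $P^0_B$ or $P^1_B$ at $\kappa_u$, with $u$ in a compact interval, and let $\mathcal A$ be an increasing event of $\omega$. Suppose that a randomized procedure decides $\mathcal A$ by revealing variables one at a time, never revealing a bond before the amplitudes at its ends. If each variable is revealed with probability at most $\delta$, then*

$$P(\mathcal A)\,[1-P(\mathcal A)]\le C\delta\,\frac{dP(\mathcal A)}{du},$$

*with $C$ independent of $B$ and $\mathcal A$.*

*Proof. Step 1: conditioning.* At any stage, a revealed bond deletes or contracts an edge of the Ising model. Its own weight involves only revealed amplitudes. The density of the remaining amplitudes is therefore log-supermodular, jointly with the revealed ones. Opening a revealed bond multiplies this density by $\langle\mathbf 1_{\sigma_x=\sigma_y}\rangle_a$, which is increasing. Hence the law of the unrevealed variables increases with the revealed values.

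Moreover, each unrevealed amplitude has a bounded conditional density. If $a,a'$ are independent with the same bounded density on $[0,1]$, and $G$ is nondecreasing, then

$$E|G(a)-G(a')|\le C\,{\rm Cov}(G(a),a^2). \tag{7}$$

It suffices to check this for $G=\mathbf 1_{a>v}$. The left side is then $2P(a>v)P(a\le v)$. The covariance is at least $P(a>v)P(a\le v)E|a^2-v^2|$, and the last factor is bounded below. It also follows that ${\rm Cov}(G,a)\le C\,{\rm Cov}(G,a^2)$.

*Step 2: resampling.* Fix the randomness of the procedure and put $f=\mathbf 1_{\mathcal A}$. Generate the variables by conditional quantiles from independent uniforms $U_1,U_2,\dots$, in the order chosen by the procedure. After it stops, at step $\tau$, continue in any admissible order.

Keep this order, and let $V_1,V_2,\dots$ be new uniforms. For $0\le j\le\tau$, let $\xi^j$ be generated from

$$V_1,\dots,V_j,\ U_{j+1},\dots,U_\tau,\ V_{\tau+1},\dots$$

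Then $f(\xi^0)$ is the value found by the procedure, while $\xi^\tau$ has law $P$ and is independent of $U$. Hence

$$2{\rm Var}f\le\sum_jE\left[|f(\xi^j)-f(\xi^{j-1})|\,\mathbf 1_{j\le\tau}\right].$$

Condition on $U_1,\dots,U_{j-1}$. This fixes the event $\{j\le\tau\}$ and the first $j$ variables to be revealed; call the $j$th one $i$. Let $\zeta$ denote the values generated by $V_1,\dots,V_{j-1}$.

By Step 1, $\xi^j$ and $\xi^{j-1}$ are ordered as $V_j$ and $U_j$ are. All later steps use fresh uniforms. The conditional mean of the absolute difference is therefore $E|G-G'|$, where $G$ is the mean of $f$ given $\zeta$ and the value of $i$, and $G'$ uses an independent value.

Put $g_i=a_x^2$ for an amplitude and $g_i=\omega_e$ for a bond. By (7), or directly for a bond, $E|G-G'|\le C\,{\rm Cov}(f,g_i\mid\zeta)$. The conditional means of $f$ and $g_i$ increase with $\zeta$, so by association the average of this covariance is at most ${\rm Cov}(f,g_i)$. Summing over $j$ and averaging over the procedure gives

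$${\rm Var}f\le C\delta\sum_i{\rm Cov}(f,g_i). \tag{8}$$

*Step 3: the derivative.* Let $\varphi(a)=P(\mathcal A\mid a)$, and set

$$D_e=b_e\frac{\partial\varphi}{\partial b_e}=\frac{2b_e}{1-e^{-2b_e}}{\rm Cov}(f,\omega_e\mid a)\ge{\rm Cov}(f,\omega_e\mid a).$$

Then

$$\frac{dP(\mathcal A)}{du}=\sum_e\left\{E[D_e]+{\rm Cov}(\varphi,b_ec_e)+{\rm Cov}(\varphi,-E_e)\right\}, \tag{9}$$

and every term is nonnegative.

Let $I_x$, $E_x$ and $D_x$ be the sums of $b_ec_e$, $E_e$ and $D_e$ over the edges at $x$. The integral of $\partial_{a_x}[a_x(1-a_x^2)\varphi\rho]$ vanishes, and so does the same integral with $\varphi=1$. Together they give

$${\rm Cov}\big(\varphi,\;3a_x^2+a_x^2I_x-(1-a_x^2)E_x\big)={\rm Cov}(\varphi,I_x-E_x)+E[(1-a_x^2)D_x].$$

Both $a_x^2I_x$ and $-(1-a_x^2)E_x$ are increasing. Hence $3\sum_x{\rm Cov}(f,a_x^2)\le2\,dP(\mathcal A)/du$.

For the bonds, use (6) and the fact that $K(a_x+a_y)-b_e$ is increasing:

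$${\rm Cov}(f,\omega_e)\le E[D_e]+{\rm Cov}(\varphi,b_ec_e)+2K\,{\rm Cov}(\varphi,a_x+a_y).$$

By (7), the last covariance is at most $C\,{\rm Cov}(\varphi,a_x^2+a_y^2)$. The sum in (8) is thus bounded by a constant times (9). ∎

### 2.3 Finite-size criteria

**Proposition 4.** *If $u_c(\kappa)>0$, then for some $c>0$ and all large $n$,*

$$P^1_{\Lambda_{3n}}(\text{an open path joins }\Lambda_n\text{ to }\Lambda_{2n}^c)\le e^{-cn}. \tag{10}$$

*If $u_c(\kappa)<0$, then*

$$P^0_{\Lambda_{3n}}(\text{a dual path joins }\Lambda_n\text{ to }\Lambda_{2n}^c)\le e^{-cn}. \tag{11}$$

*Proof.* Let $f_n(u)$ be the $P^1_{\Lambda_{2n}}$-probability that $0$ is connected to distance $n$, and put $F_n=\sum_{j<n}f_j$. Choose $k$ uniformly in $\{1,\dots,n\}$, and explore within $\Lambda_n$ the clusters that meet $\{\|x\|_\infty=k\}$. By Lemma 1, each variable is revealed with probability at most $CF_n/n$. Since $1-f_n$ is bounded below, Lemma 3 gives

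$$f_n'\ge c\,nf_n/F_n.$$

By Lemma 3.1 of Ref. [15], a bounded convergent sequence of increasing functions obeying this inequality has a threshold. Below it $f_n$ decays exponentially, and above it $\lim f_n>0$. By (5) the threshold is $u_c$. A union bound gives (10).

The same argument for dual paths under $P^0$ gives a threshold $u_0$. Dual connections decay exponentially for $u>u_0$, and an infinite dual cluster has positive probability for $u<u_0$.

Suppose that $u_c<u_0$. By monotonicity and Lemma 2, there would be a point where $P^0=P^1$ has both an infinite open cluster and an infinite dual cluster. This measure is ergodic, symmetric and positively associated, and has finite energy. The Burton–Keane theorem and Zhang's argument exclude such coexistence [9]. Hence $u_0\le u_c$, and (11) follows. ∎

## 3 The disordered case

We prove (A). The upper bound in Lemma 1 applies to sources, so we use the $\hat S^z$ basis, in which conditioning on the exterior of a box produces sources.

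### 3.1 An exact cluster representation

Work on a torus in a field $h\ge0$. Expand the trace in the transverse terms

$$\tfrac p2(\hat s^+_x\hat s^-_y+\hat s^-_x\hat s^+_y)+\tfrac q2(\hat s^+_x\hat s^+_y+\hat s^-_x\hat s^-_y).$$

A configuration consists of initial eigenvalues $\ell_x(0)$ and finitely many jumps. Each jump has an edge, one of the four types above, and a time in $[0,1]$; it carries weight $\frac p2d\tau$ or $\frac q2d\tau$. The trajectories $\ell_x(\tau)$ must close.

Let $z_x$ be $\ell_x(0)/\tilde S$ plus an independent uniform variable in $[-1/2\tilde S,1/2\tilde S]$. The sum over $\ell_x(0)$ becomes an integral over $z_x\in[-1,1]$. Put $r_x=(1-z_x^2)^{1/2}$, and let $k_x$ be the number of jumps at $x$. The rest of the weight is

$$\prod_xA_xG_x\prod_{e=xy}U_e\,e^{Kz_xz_y},$$

where

$$A_x=\prod_{\text{jumps }\ell\to\ell'}\Big[1-\Big(\frac{\ell+\ell'}{2\tilde S}\Big)^2\Big]^{1/2},\qquad G_x=\exp\Big(\frac h{\tilde S}\int\ell_x\,d\tau\Big),$$

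$$U_e=\exp\Big(\frac K{\tilde S^2}\int\ell_x\ell_y\,d\tau-Kz_xz_y\Big).$$

We set $A_x=0$ if the trajectory leaves $[-S,S]$. Replacing $A_x$ by $r_x^{k_x}$, and $G_x$ and $U_e$ by $1$, gives exactly the classical model with its angles integrated out. We introduce bonds by applying (4) to $e^{Kz_xz_y}$.

Call $x$ *regular* if $k_x\le M'$ and $|z_x|\le1-\eta$; the constants are chosen below. For large $S$, the ratio $A_x/r_x^{k_x}$ lies in $[1-\eta,1+\eta]$ at regular sites. The same holds for $U_e$ when both ends are regular. We can therefore split each factor into two nonnegative terms:

$$A_x=(1-\eta)r_x^{k_x}\mathbf 1_{x\ \rm regular}+A'_x,\qquad U_e=(1-\eta)\mathbf 1_{x,y\ \rm regular}+U'_e,\qquad G_x=e^{-h}+G'_x .$$

Select one term of each factor, with probability proportional to its size. Call $x$ *green* if $G'_x$ is selected; this has probability at most $2h$. Call $x$ *quantum* if $A'_x$, $G'_x$ or an incident $U'_e$ is selected. Two neighbours are *linked* if their bond is open or if both are quantum.

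Let $\mathcal C$ be the linked cluster of $0$, and suppose it has no green site. Reverse the sign of $z$ on $\mathcal C$. On every edge with a quantum endpoint in $\mathcal C$, replace each jump time $\tau$ by $1-\tau$, keeping the type of the jump.

At a quantum site of $\mathcal C$ this sends $\ell_x(\tau)$ to $-\ell_x(1-\tau)$, which preserves $A'_x$ and the incident selected factors $U'_e$. Quantum sites outside $\mathcal C$ are unaffected. The unprimed terms depend neither on the jump times nor on the signs, and neither does the weight of a closed bond. The transformation therefore preserves the weight. It follows that

$$|\langle\hat s^z_0\rangle|\le P(\mathcal C\text{ has a green site}),\qquad|\langle\hat s^z_0\hat s^z_x\rangle_{h=0}|\le P(x\in\mathcal C). \tag{12}$$

### 3.2 The clusters are small

Fix a small absolute constant $\delta$, and choose $n\ge4$ so that the probability in (10) is below $\delta/4$. Call $v\in\mathbb Z^2$ *bad* if $nv+\Lambda_{2n}$ contains a quantum site, or if an open path joins $nv+\Lambda_n$ to the complement of $nv+\Lambda_{2n}$. Put $B_v=nv+\Lambda_{3n}$. Call a set of indices *separated* if their mutual sup-distances are at least $7$.

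Let $\mathcal J_v$ be the event that some edge with an endpoint in $\partial B_v$ carries more than $M$ jumps. Multiplying $p$ and $q$ by Euler's number on an edge set $F$ changes $\mathcal H$ by at most $4(p+q)|F|$ in norm. Hence

$$E\exp(\text{number of jumps on }F)\le e^{4(p+q)|F|}.$$

For $M$ large, independently of $S$, the events $\mathcal J_v$ occur at $k$ given separated indices with probability at most $\delta^k$.

Now condition on $z$ outside $B_v$, on the jumps on all edges not contained in $B_v$, and on the bonds and selections that do not touch $B_v$. Suppose that $\mathcal J_v$ fails. The jumps across the boundary then define one of finitely many source patterns.

The pattern is compatible with closed trajectories, so its classical normalization is positive. That normalization is bounded below uniformly in the boundary values of $z$. The quantum weight is bounded by a constant times the product of the jump weights. As $S\to\infty$ and $h\to0$, it converges to the classical weight, uniformly where the $k_x$ are bounded and the $|z_x|$ stay away from $1$.

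The conditional law thus converges in total variation to a classical law with a source boundary condition, uniformly in the conditioning. By Lemma 1(i), the open crossing has limiting probability at most $\delta/4$.

Choose $M'$ large and $\eta$ small, so that quantum sites are unlikely under all these limiting laws. Then take $S$ large and $h$ small. Off $\mathcal J_v$, the conditional probability that $v$ is bad is now at most $\delta$.

Among $k$ separated bad indices, either at least half satisfy $\mathcal J_v$, or at least half are bad without satisfying it. Hence

$$P(k\text{ given separated indices are bad})\le2^k\delta^{k/2}.$$

A long linked path produces a chain of neighbouring bad indices. There are at most $8^k$ chains of length $k$ from a given index, and each contains at least $k/169$ separated indices. For small $\delta$ we obtain

$$P(\mathcal C\text{ reaches distance }L)\le Ce^{-cL}.$$

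By (12), correlations decay exponentially, and $\langle\hat s^z_0\rangle\le Ce^{-cL}+2h|\Lambda_L|$ uniformly in large tori. Letting $h\to0$ and then $L\to\infty$ gives $m_S=0$. All the estimates persist when $\kappa$ is multiplied by a number close to $1$. This proves (A).

## 4 The ordered case

The upper bound in (B) follows from the convergence of the pressures [3] and their convexity in $h$. The lower bound is trivial unless $u_c(\kappa)<0$, which we now assume. The lower bound in Lemma 1 applies to boundary angles, so here we use coherent states.

### 4.1 An exact effective Hamiltonian

Take a box $\Lambda$, with all exterior spins *frozen* at the classical vector $(0,0,1)$. Let $Q(s)=\langle s|e^{\mathcal H}|s\rangle>0$, where $|s\rangle$ is a product of coherent states. Regard the normalized $Q$ as a measure on classical spins. Then $\langle\hat S^z_x\rangle=(S+1)E_Q[s^z_x]$ [3].

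**Lemma 5.** *For large $S$,*

$$Q(s)=\exp\Big(\mathcal H_{\rm cl}(s)+\sum_X\phi_X(s)\Big),$$

*where the sets $X$ are connected and $\phi_X$ depends only on the spins in $X$. Each $\phi_X$ is unchanged when all their $z$-components are reversed. Moreover $\sum_{X\ni x}\|\phi_X\|_\infty\le\varepsilon$, where $\varepsilon\to0$ as $S\to\infty$, uniformly in $x$ and $\Lambda$.*

*Proof.* Expand $e^{\mathcal H}$ as a time-ordered series in the terms of (2). Each product factorizes over sites. Since $\|\hat s^\alpha\|\le1$ and $\|(\hat s^\alpha-s^\alpha)|s\rangle\|\le S^{-1/2}$, telescoping gives

$$\langle s|\hat s^{\alpha_1}\cdots\hat s^{\alpha_k}|s\rangle=s^{\alpha_1}\cdots s^{\alpha_k}+d,\qquad|d|\le kS^{-1/2}.$$

Expand in the set of sites that carry the remainder $d$. No edge touches two connected components of this set, so the series factorizes. Thus $Qe^{-\mathcal H_{\rm cl}}$ is the partition function of a gas of mutually nonadjacent connected sets $C$. The activity $\zeta_C$ depends on the spins in $C\cup\partial C$.

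Using $k\le2^k$, and the fact that at most $4|C|$ edges touch $C$, we find

$$|\zeta_C|\le\big(e^{20(K+2p+2q)}S^{-1/2}\big)^{|C|}.$$

Up to a classical Boltzmann factor, $\zeta_C$ is an alternating sum of diagonal matrix elements of $e^{\mathcal H}$, restricted to the edges touching $C$, in which only a subset of $C$ is kept quantum. Each of these is real. Each is also even under $s^z\to-s^z$, which is implemented by a rotation by $\pi$ about the $x$ axis followed by complex conjugation. The cluster expansion [17] now gives the lemma. ∎

Add bonds to $Q$ by (4), and declare open the edges between frozen sites. The terms $\phi_X$ need not be ferromagnetic. The next lemma removes their frustration at a cost that involves only a prescribed region.

### 4.2 Removing the frustration

Let $Y\subset N$ be finite unions of faces, with $Y$ connected through edges. Let $|N|$ be the number of sites of $N$, and $H$ the number of bounded components of its complement. Let $\mathcal S$ be the event that no dual path joins $Y$ to the complement of $N$.

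**Lemma 6.** *If $f\ge0$ depends only on the amplitudes and bonds in the interior of $Y$, then*

$$E_Q[f\mathbf 1_{\mathcal S}]\le2^He^{2\varepsilon|N|}\sup E'[f].$$

*The supremum is over classical measures in regions containing $Y$, with arbitrary boundary amplitudes and angles and with all boundary signs positive. Frozen sites remain frozen.*

*Proof.* Let $O$ be the set of faces outside $N$, together with those joined to them by dual paths. On $\mathcal S$, let $R$ be the edge-connected component of the complement of $O$ that contains $Y$. Every boundary edge of $R$ is open. The event that $R$ takes a given value does not depend on the bonds interior to $R$.

Call the components of the complement of $R$, taken as closed sets, *holes*. By planarity each hole has a connected boundary, so the sign is constant on that boundary. Each bounded hole contains a bounded component of the complement of $N$, so there are at most $H$ bounded holes.

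If the closed region $R$ contains a frozen site, put $\sigma_*=1$. Otherwise let $\sigma_*$ be the sign on the boundary of the unbounded hole. The frozen set is connected, so in both cases every hole containing a frozen site has boundary sign $\sigma_*$.

Delete the terms $\phi_X$ whose support meets $R$. This changes the weight by a factor between $e^{-\varepsilon|N|}$ and $e^{\varepsilon|N|}$. Each remaining term lies in a single hole.

Now reverse $s^z$ in every hole whose boundary sign is $-\sigma_*$. This map is at most $2^H$-to-one and preserves the exterior weight. Fix the interior amplitudes, angles and bonds. Before the reversal, the sum over interior signs is either $0$ or $2^k$, where $k$ counts the clusters that meet neither the boundary nor a frozen site. After the reversal it is $2^k$, so the weight cannot decrease.

The interior measure is now of the stated type, up to a global reversal of signs. Bound its expectation of $f$ by the supremum and restore the deleted terms. Finally sum over the values of $R$, which are disjoint events. ∎

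### 4.3 The magnetization

Now call $v$ *bad* if a dual path joins $nv+\Lambda_n$ to the complement of $nv+\Lambda_{2n}$. Group the bad indices into components, regarding two as adjacent when their sup-distance is at most $6$. All components are finite.

For a possible component $\Gamma$, take

$$Y=\bigcup_{v\in\Gamma}(nv+\Lambda_{4n}),\qquad N=\bigcup_{v\in\Gamma}(nv+\Lambda_{8n}).$$

If $\Gamma$ is a component, then $\mathcal S$ occurs. Indeed, a dual path from the boundary of $Y$ to the complement of $N$ would produce a bad index at distance between $3$ and $5$ from $\Gamma$. Also $H\le C|\Gamma|$ and $|N|\le Cn^2|\Gamma|$.

Select at least $|\Gamma|/169$ separated indices in $\Gamma$. Apply Lemma 6, and then apply Lemma 1(ii) and (11) successively in the boxes $nv+\Lambda_{3n}$. For $S$ so large that $\varepsilon n^2\le1$, we obtain

$$Q(\Gamma\text{ is a component})\le(Ce^{-c'n})^{|\Gamma|}. \tag{13}$$

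The number of possible components of size $k$ containing a given index is at most $C^k$.

Take any site far from the boundary as the origin. Suppose that its open cluster leaves $\Lambda_{5n}$ but contains no frozen site. It is then surrounded by a dual circuit of diameter greater than $5n$. This circuit produces a component within distance $2|\Gamma|$ of the origin, in index units. By (13), this has probability at most $Ce^{-c'n}$.

A cluster containing a frozen site has positive sign. Reversing a cluster contained in $\Lambda_{5n}$ changes the weight by a factor at most $e^{2\varepsilon|\Lambda_{5n}|}$. Therefore

$$E_Q[s^z_0]\ge E_Q[a_0;\,0\leftrightarrow\Lambda_{5n}^c]-Ce^{-c'n}-\big(e^{2\varepsilon|\Lambda_{5n}|}-1\big). \tag{14}$$

For $L\gg n$, apply Lemma 6 once more, with

$$Y=\Lambda_{L+2},\qquad N=\Lambda_{2L},\qquad f=1-a_0\mathbf 1_{0\leftrightarrow\Lambda_{5n}^c}.$$

Here $H=0$, and Lemma 1(ii) bounds the supremum by $E^0_{\Lambda_L}[f]$. Failure of $\mathcal S$ requires a component of size at least $L/Cn$ near $\Lambda_{2L}$. By (13), its probability tends to zero as $L\to\infty$, uniformly in large $S$.

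Let $S\to\infty$, then $L\to\infty$, then $n\to\infty$ in (14). The bounds are uniform in $\Lambda$ and in the choice of origin away from the boundary. Convexity of the pressure then gives

$$\liminf_{S\to\infty}m_S(\kappa)\ge m^0(\kappa).$$

Finally, given $u>0$, use Lemma 2 to choose $K'\in(Ke^{-u},K)$ such that $P^0=P^1$ at $(K',p,q)$. Monotonicity gives

$$m^0(\kappa)\ge m_\infty(K',p,q)\ge m_\infty(\kappa_{-u}).$$

This completes the proof of (B).

## 5 Transition temperatures

For the easy-axis models define $t_c(\mu,S)=\sup\{t:m_S>0\}$, and define $t_c^{\rm cl}(\mu)$ in the same way. Reflecting $\theta$ on one sublattice exchanges $p$ and $q$, so $t_c^{\rm cl}$ depends only on $|\mu|$. It is nonincreasing in $|\mu|$ by Section 2, and it is positive for $|\mu|<1$ [5].

**Corollary.** *For every $\mu\in(-1,1)$,*

$$\lim_{u\downarrow0}t_c^{\rm cl}(\mu e^{u})\le\liminf_{S\to\infty}t_c(\mu,S)\le\limsup_{S\to\infty}t_c(\mu,S)\le\lim_{u\downarrow0}t_c^{\rm cl}(\mu e^{-u}). \tag{15}$$

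*In particular,*

$$\boxed{\ \lim_{S\to\infty}\frac{T_c(\mu,S)}{J(S+\frac12)^2}=t_c^{\rm cl}(|\mu|)\ }$$

*at $\mu=0$ and at every continuity point of $t_c^{\rm cl}$, hence for all but at most countably many $\mu$.*

*Proof.* The map $\kappa\mapsto\kappa_u$ sends $(t,\mu)$ to $(te^{-u},\mu e^{-2u})$.

Suppose that $t$ is below the left side of (15). Then there are $u>0$ and $t'>t$ such that the classical model is ordered at $(t'e^u,\mu e^{2u})$. Thus $u_c<0$ at $(t',\mu)$, and (B) gives $t_c(\mu,S)\ge t'$ for large $S$.

Suppose that $t$ is above the right side of (15). Then $u_c>0$ at $(t',\mu)$ for every $t'\ge t$. Above some $t_1$, the high-temperature expansion [18] gives $m_S=0$ and exponential decay. It involves only operator norms, so $t_1$ does not depend on $S$. On $[t,t_1]$, part (A) and compactness provide a single $S_0$. Hence $t_c(\mu,S)\le t$ for large $S$. ∎

Equation (3) is therefore exact at leading order at these anisotropies, and the Curie and Néel temperatures have the same limit. Neither the anisotropy nor the distance from the classical transition has been assumed large.

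For the easy-plane models, let $t_{\rm BKT}(\lambda,S)$ be the infimum of the temperatures above which the in-plane correlations always decay exponentially. Let $t_*(\lambda)$ be the infimum of those above which $u_c>0$ always holds. In words, above $t_*$ a sufficiently weak anisotropy within the plane does not magnetize the classical model. The second half of the proof above gives

$$\limsup_{S\to\infty}t_{\rm BKT}(\lambda,S)\le t_*(\lambda). \tag{16}$$

The temperature $t_*$ is a physical characterization of the classical Berezinskii–Kosterlitz–Thouless temperature. We do not prove its equivalence with other definitions.

## 6 Conclusions

For easy-axis ferro- and antiferromagnets, the quantum phase diagram converges to the classical one. At every point strictly on one side of the classical boundary, the quantum model is in the corresponding phase for all large spins. The spontaneous magnetization converges wherever $m_\infty(\kappa_u)$ is continuous at $u=0$. This gives a rigorous basis to the leading order of the semiclassical treatment in Ref. [1].

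Three limitations remain.

- The proof gives no rate and no explicit $S_0$. It therefore does not test the finite-spin corrections in (3), and it says nothing about a prescribed small spin.
- Removing the possible countable set of exceptions in (15) requires continuity of the classical critical curve, which we have not proved.
- In the easy-plane case only the bound (16) is established, and the opposite inequality is left open.
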